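\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Nscr{\mathscr{N}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Pscr{\mathscr{P}}
\newcommand\ggot{\mathfrak{g}}
\newcommand\pgot{\mathfrak{p}}
\newcommand\Flux{\mathrm{Flux}}

\begin{document}

\begin{center}
{\bf\Large An elementary deformation of nonflat\\
minimal surfaces to proper ones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
{\small
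\noindent{\bf Abstract}\hspace*{0.1cm}
Vrhovnik proved that a nonflat conformal minimal immersion of an open
Riemann surface into $\R^n$, $n\ge3$, can be deformed through such
immersions to a proper one with prescribed flux, embedded if $n\ge5$.
We give a short proof in which the only approximation theorem used is
Mergelyan's theorem for functions. Every deformation multiplies the
Weierstrass data by exponentials of skew-symmetric matrices of holomorphic
functions, and an explicit oscillating function makes the resulting period
problem linear.

\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm}
Riemann surface, proper minimal surface, flux, Mergelyan theorem

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm}
53A10, 30E10, 53C42.
}
\end{quote}

\section{Introduction}\label{sec:intro}

The Weierstrass representation turns questions on minimal surfaces into
questions on holomorphic $1$-forms and their periods. Let $M$ be a connected
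open Riemann surface and $n\ge3$. A smooth map $u\colon M\to\R^n$ is a
conformal minimal immersion exactly when
$\Phi=2\partial u=(\phi_1,\dots,\phi_n)$ is holomorphic, has no zeros, and
satisfies
\begin{equation}\label{eq:null}
  \phi_1^2+\dots+\phi_n^2=0.
\end{equation}
Then $du=\Re\Phi$, and the \emph{flux} of $u$ is the homomorphism
$\Flux(u)(C)=\Im\int_C\Phi$ on $H_1(M,\Z)$. The immersion is \emph{nonflat}
if its image lies in no affine plane or, equivalently, if the values of
$\Phi$ lie in no complex line through the origin. For these facts
see~\cite[Chapter~2]{AFL21}.

Alarc\'on and L\'opez~\cite{AL12} constructed proper conformal minimal
immersions $M\to\R^3$ with arbitrary flux. Alarc\'on, Forstneri\v c and
L\'opez~\cite{AFL16} treated all $n\ge3$ and obtained embeddings for $n\ge5$.
The weak homotopy type of the space of nonflat conformal minimal immersions
was found by Forstneri\v c and L\'arusson~\cite{FL19}, and that of the
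subspace of complete ones by Alarc\'on and L\'arusson~\cite{ALa25}.
Vrhovnik then showed that the proper ones meet every path component. The
purpose of this paper is to give a simpler proof of that result.

\begin{theorem}[{Vrhovnik~\cite[Theorem~1.1]{V}}]\label{thm:main}
Suppose that $u\colon M\to\R^n$, $n\ge3$, is a nonflat conformal minimal
immersion of an open Riemann surface, and that
$\pgot\colon H_1(M,\Z)\to\R^n$ is a homomorphism. Then $u=u_0$ can be joined
by a continuous path $u_t\colon M\to\R^n$, $t\in[0,1]$, of nonflat conformal
minimal immersions to a proper immersion $u_1$ with $\Flux(u_1)=\pgot$.
For $n\ge5$ one can take $u_1$ to be injective, and hence a proper embedding.
\end{theorem}

The proof in~\cite{V} takes the properness step and the general position
theorem from~\cite{AFL21}. These give a new immersion but no homotopy to it.
The homotopy is built afterwards, by means of Stein tubular neighbourhoods,
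the parametric Oka principle and a parametric convex integration lemma.
For $n\ge4$ one can instead combine~\cite[Theorem~7.1]{AFL16} with the path
connectedness proved in~\cite{FL19}, but those results also rest on Oka
theory and convex integration.

We use none of these results. Apart from calculus and the topology of
surfaces, the proof needs only Mergelyan's theorem for functions. If $H$ is a
skew-symmetric matrix of holomorphic functions on $M$, then $e^H\Phi$ is
again defined on all of $M$, has no zeros and satisfies~\eqref{eq:null}.
So nothing ever has to be extended to a larger domain. The remaining
difficulty is that the integrals of $e^H\Phi$ are nonlinear in $H$. We remove
it with an explicit continuous $2\pi$-periodic function
$\omega\colon\R\to\C$ such that
\begin{equation}\label{eq:mean}
  \frac1{2\pi}\int_0^{2\pi}e^{\omega(\sigma)Y}\,d\sigma=I+Y
  \qquad\text{for every square matrix }Y.
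\end{equation}
Along an arc with parameter $s$, the form $e^{\omega(Ns)X(s)}\Phi$ then has,
for large $N$, nearly the same integrals as $\Phi+X\Phi$, \emph{however large
$X$ is}. Prescribing integrals thus becomes linear algebra, and the homotopy
parameter costs nothing. This is Lemma~\ref{lem:main}, which is responsible
for the periods, the flux and the properness alike.

Several ideas are borrowed. Exponential multipliers were used to control
periods in~\cite{GN} and~\cite{AL12}, and our small final correction of the
periods is a period dominating spray in the sense of~\cite{AF14}. Fast
oscillation is the principle behind Gromov's convex integration~\cite{Gr};
see~\cite{Th} for other explicit loop families. The subdivision of a collar
into cells, on each of which one coordinate is frozen while another is made
large, is due to Alarc\'on and L\'opez~\cite{AL12}. For $n=3$, our rotations
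with a frozen coordinate are L\'opez--Ros deformations~\cite{LR}. These were
used with parameters in~\cite{ALa25} and, together with Oka theory and convex
integration, in the recent construction of families of proper minimal
surfaces by Alarc\'on and Forstneri\v c~\cite{AF26}. The transversality
argument is adapted from~\cite[Section~4]{AFL16}, and as in~\cite{V} the
induction carries the whole homotopy along. What I believe to be new is the
use of~\eqref{eq:mean} and the resulting Lemma~\ref{lem:main}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the topology and the linear algebra that we
need. Section~\ref{sec:main} proves Lemma~\ref{lem:main}.
Section~\ref{sec:steps} derives the inductive steps from it, and
Section~\ref{sec:proof} passes to the limit.

\section{Notation and preliminaries}\label{sec:prelim}

We write $\imath=\sqrt{-1}$, $z\cdot w=\sum z_kw_k$ for $z,w\in\C^n$, and
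$e_1,\dots,e_n$ for the standard basis. Forms are measured in a fixed
Riemannian metric on $M$. Let $\Nscr$ be the space, with the compact-open
topology, of holomorphic $\C^n$-valued $1$-forms on $M$ that have no zeros,
satisfy~\eqref{eq:null}, and are \emph{nonflat}, meaning that their values
span a space of dimension at least two. No period condition is imposed.
By the identity principle, the values of a holomorphic form along any arc
span the same space as its values on $M$. The parameter $t$ always runs
through $[0,1]$.

\subsection*{Runge sets and curves}
A compact set $S\subset M$ is \emph{Runge} if no component of $M\setminus S$
is relatively compact. We use the following form of Mergelyan's theorem.

\begin{theorem}[Bishop~\cite{Bi}]\label{thm:mergelyan}
If $S\subset M$ is Runge, then every continuous function $S\to\C$ that is
holomorphic in $\mathring S$ is a uniform limit on $S$ of holomorphic
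functions on $M$.
\end{theorem}

A \emph{Runge domain} is a connected, smoothly bounded, compact domain which
is Runge. An \emph{admissible set} is a connected set $S=K\cup E$, where
$K\ne\varnothing$ is a finite disjoint union of compact domains with
piecewise smooth boundary, and $E$ is a finite disjoint union of smooth arcs
that meet $K$ only at endpoints, transversely to $bK$. Arcs are parametrized
by $s\in[0,1]$. An admissible set or a finite embedded graph is Runge if and
only if its first homology group injects into that of $M$.

\begin{definition}
Piecewise smooth paths $C_1,\dots,C_l$, closed or not, are \emph{independent}
if their union $\Gamma$ is a Runge finite graph and each $C_i$ runs exactly
once through a smooth arc $A_i$, inside an edge of $\Gamma$, which the other
paths miss. Their \emph{period map} is
$\Pscr(\Psi)=\big(\int_{C_i}\Psi\big)_{i=1}^l$.
\end{definition}

We need two standard facts about surfaces.
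\begin{itemize}
\item[(T1)] A Runge domain $K$ deformation retracts onto a bouquet of circles
$C_1,\dots,C_l$ ($l\ge0$) in $\mathring K$. They are independent and form a
basis of $H_1(K,\Z)$. Given distinct points $p,q\in K$, the bouquet can be
chosen to miss them, and there is an arc $C_0\subset K$ from $p$ to $q$
meeting it only at its vertex. Then $C_0,\dots,C_l$ are independent.

\item[(T2)] $M$ is exhausted by Runge domains $M_0\Subset M_1\Subset\cdots$,
with $M_0$ a disc, such that each pair $(K,L)=(M_i,M_{i+1})$ is of one of two
types. It is \emph{noncritical} if $L\setminus\mathring K$ is a collar
$bK\times[0,1]$. It is \emph{critical} if $L$ is a regular neighbourhood of an
admissible set $K\cup E$, where $E$ is one arc with both endpoints on $bK$.
\end{itemize}
For (T2), take any exhaustion by Runge domains that begins with a disc. Each
component of the region between two consecutive domains meets both of their
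boundaries, so only $1$-handles are needed to pass from one to the next.
Attach them one at a time.

\subsection*{The linear problem}
Put $W_0=\C^n$ and $W_j=\{z\in\C^n:z_j=0\}$ for $j=1,2$. Let $\ggot_j$ be the
space of complex skew-symmetric $n\times n$ matrices with range in $W_j$.
For $Y\in\ggot_j$, the matrix $e^Y$ preserves $z\cdot z$, and for $j=1,2$ it
also preserves the coordinate $z_j$. If $a,z\in W_j$, $a\neq0$ and
$z\cdot a=0$, then
\begin{equation}\label{eq:Y}
  Y_{a,z}:=\frac{z\,\bar a^{T}-\bar a\,z^{T}}{|a|^2}\in\ggot_j
  \qquad\text{and}\qquad Y_{a,z}\,a=z.
\end{equation}

\begin{lemma}\label{lem:span}
Let $\Phi\in\Nscr$, and write $\Phi=f(s)\,ds$ along a smooth arc.
\begin{itemize}
\item[\rm(a)] For $j=0,1,2$, the vectors $Yf(s)$ with $Y\in\ggot_j$ and
$0<s<1$ span $W_j$.
\item[\rm(b)] For every continuous $b\colon[0,1]\to\R^n$ there is a continuous
$X\colon[0,1]\to\ggot_0$, vanishing wherever $b$ does, with
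$\Re(X\Phi)=b\,ds$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\pi$ be the coordinate projection onto $W_j$, so that $Yf=Y\pi f$
for $Y\in\ggot_j$. The map $\pi f$ takes two linearly independent values
$a,a'$. For $j=0$ this is nonflatness. For $j=1,2$ we would otherwise have
$\pi\Phi=\nu\eta$ on $M$, with a constant vector $\nu$ and a scalar form
$\eta$. Then $\phi_j^2=-(\nu\cdot\nu)\eta^2$ by~\eqref{eq:null}, so $\phi_j$
would be a constant multiple of $\eta$, and $\Phi$ would be flat.
By~\eqref{eq:Y}, the span contains the two distinct hyperplanes
$\{z\cdot a=0\}$ and $\{z\cdot a'=0\}$ of $W_j$.

(b) Set $z=b-\big((f\cdot b)\bar f-(\bar f\cdot b)f\big)/|f|^2$. Then
$\Re z=b$, and $z\cdot f=0$ because $f\cdot f=0$. Take $X=Y_{f,z}$.
\end{proof}

\begin{lemma}\label{lem:inverse}
Let $\Phi_t$ be a path in $\Nscr$, let $j\in\{0,1,2\}$, and let
$C_1,\dots,C_l$ be independent. Let $\Psi_t$ be a continuous family of
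continuous $\C^n$-valued $1$-forms along $\Gamma$, equal to $\Phi_t$ on the
arcs $A_i$. Let $V$ be either the space of continuous maps
$\Gamma\to\ggot_j$ supported in the interiors of the $A_i$, or the space
$\Oscr(M,\ggot_j)$ of holomorphic maps $M\to\ggot_j$. Then there are linear
maps $R_t$ from $W_j^l$ to a fixed finite-dimensional subspace of $V$,
continuous in $t$, such that
\[
  \Pscr\big(R_t(\zeta)\Psi_t\big)=\zeta,\qquad \zeta\in W_j^l .
\]
\end{lemma}

\begin{proof}
Consider the linear map $B_t\colon V\to W_j^l$, $B_t(G)=\Pscr(G\Psi_t)$.
For the first choice of $V$, take $G=gY$, with $Y\in\ggot_j$ and a bump
function $g$ concentrated near a point of one $A_i$.
Lemma~\ref{lem:span}(a) shows that the range of $B_t$ is dense, so $B_t$ is
onto. The same follows for the second choice, since by
Theorem~\ref{thm:mergelyan} every continuous map $\Gamma\to\ggot_j$ is a
uniform limit of maps in $\Oscr(M,\ggot_j)$.

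Surjectivity on a given finite-dimensional subspace is an open condition on
$t$. By compactness, one such subspace serves for all $t$. Restrict $B_t$ to
it, choose Hermitian products, and put $R_t=B_t^*(B_tB_t^*)^{-1}$.
\end{proof}

\section{Infinitesimal rotations along arcs can be realized}\label{sec:main}

The map $\vartheta\mapsto\vartheta+\sin\vartheta$ is a homeomorphism of $\R$
that commutes with translation by $2\pi$. Hence
\[
  \omega(\vartheta+\sin\vartheta)=2e^{\imath\vartheta}
\]
defines a continuous $2\pi$-periodic function $\omega\colon\R\to\C$. Its
moments are
\[
  \frac1{2\pi}\int_0^{2\pi}\omega(\sigma)^k\,d\sigma
  =\frac{2^k}{2\pi}\int_0^{2\pi}e^{\imath k\vartheta}(1+\cos\vartheta)\,d\vartheta
  =\begin{cases}1,&k=0,1,\\ 0,&k\ge2.\end{cases}
\]
Summing the exponential series gives~\eqref{eq:mean}.

In the next lemma, $X_t$ need not be small, and $\Psi_t$ need not
satisfy~\eqref{eq:null}.

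\begin{lemma}\label{lem:main}
Let $S=K\cup E$ be a Runge admissible set, and let $\Pscr$ be the period map
of independent paths $C_1,\dots,C_l$ in $S$ whose arcs $A_i$ lie in $K$. Let
$\Phi_t$ be a path in $\Nscr$ and $j\in\{0,1,2\}$. Let
$X_t\colon S\to\ggot_j$ be jointly continuous, with $X_0=0$ and $X_t|_K=0$,
and put
\[
  \Psi_t=(I+X_t)\Phi_t\quad\text{on }S.
\]
Then for all large integers $N$ there are paths $\Phi_t^N$ in $\Nscr$ such
that:
\begin{itemize}
\item[\rm(i)] $\Phi^N_0=\Phi_0$, and $\Phi^N_t-\Phi_t$ has values in $W_j$ on
all of $M$;
\item[\rm(ii)] $\Pscr(\Phi^N_t)=\Pscr(\Psi_t)$ for all $t$;
\item[\rm(iii)] $\Phi^N_t\to\Phi_t$ uniformly on $[0,1]\times K$;
\item[\rm(iv)] $\int_\gamma\Phi^N_t\to\int_\gamma\Psi_t$ uniformly in $t$ and
in the subarc $\gamma\subset E$.
\end{itemize}
\end{lemma}

\begin{proof}
The map equal to $\omega(Ns)X_t$ on $E$ and to $0$ on $K$ is continuous on
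$S$ and holomorphic in $\mathring S=\mathring K$. Choose a path
$H^N_t\in\Oscr(M,\ggot_j)$, with $H_0^N=0$, that is within $1/N$ of it on $S$.
For this, apply Theorem~\ref{thm:mergelyan} at finitely many values of $t$
and interpolate linearly. Take $R_t\colon W_j^l\to\Oscr(M,\ggot_j)$ from
Lemma~\ref{lem:inverse}, and set
\[
  \Phi^N_{t,\zeta}=e^{R_t(\zeta)}e^{H^N_t}\Phi_t,
  \qquad \zeta\in W_j^l,\ |\zeta|\le1 .
\]
These forms are holomorphic on $M$, have no zeros, satisfy~\eqref{eq:null},
and differ from $\Phi_t$ by $W_j$-valued forms.

If $g(s,\sigma)$ is continuous and $2\pi$-periodic in $\sigma$, then
\[
  \int_a^b g(s,Ns)\,ds\longrightarrow
  \int_a^b\frac1{2\pi}\int_0^{2\pi}g(s,\sigma)\,d\sigma\,ds,
\]
uniformly for $0\le a\le b\le1$ and for $g$ in a compact family. To see this,
cut $[a,b]$ into intervals of length $2\pi/N$ and freeze the first variable
on each. Together with~\eqref{eq:mean}, this gives
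\begin{equation}\label{eq:limit}
  \Phi^N_{t,\zeta}\to e^{R_t(\zeta)}\Psi_t\ \text{ on }K,
  \qquad
  \int_\gamma\Phi^N_{t,\zeta}\to\int_\gamma e^{R_t(\zeta)}\Psi_t\
  \text{ for subarcs }\gamma\subset E,
\end{equation}
uniformly in all variables. Hence the $W_j^l$-valued holomorphic maps
$F^N_t(\zeta)=\Pscr(\Phi^N_{t,\zeta}-\Psi_t)$ converge, uniformly in
$(t,\zeta)$, to
\[
  F_t(\zeta)=\Pscr\big((e^{R_t(\zeta)}-I)\Psi_t\big)=\zeta+O(|\zeta|^2).
\]
By the Cauchy estimates there is an $r\in(0,1)$ such that, for large $N$ and
all $t$, we have $\|I-dF^N_t\|\le1/2$ on the ball $|\zeta|\le r$ and
$|F_t^N(0)|\le r/2$. Thus $\zeta\mapsto\zeta-F^N_t(\zeta)$ is a contraction of
this ball into itself. Its fixed point $\zeta^N_t$ is continuous in $t$ and
satisfies $|\zeta^N_t|\le2|F^N_t(0)|$. In particular $\zeta_0^N=0$, and
$\zeta^N_t\to0$ uniformly in $t$.

Put $\Phi^N_t=\Phi^N_{t,\zeta^N_t}$. Then (i) and (ii) hold by construction,
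while (iii) and (iv) follow from~\eqref{eq:limit}. Nonflatness on $K$ is an
open condition, so (iii) gives $\Phi^N_t\in\Nscr$ for all $t$ once $N$ is
large.
\end{proof}

\begin{remark}\label{rem:primitive}
Suppose that the $C_i$ form a basis of $H_1(S,\Z)$ and that $\Re\Psi_1$ has
no periods. Then neither has $\Re\Phi_1^N$ on $S$. By (iii) and (iv), the
primitives of $\Re\Phi^N_1$ converge uniformly on $S$ to that of $\Re\Psi_1$,
provided that they all agree at one point.
\end{remark}

\section{The noncritical case, the critical case, and general position}
\label{sec:steps}

Let $u$ and $\pgot$ be as in Theorem~\ref{thm:main}. Fix an exhaustion as
in~(T2) and a point $x_0\in M_0$, and put
$\pgot_t=(1-t)\Flux(u)+t\pgot$. Fix also a continuous function
$\rho\colon M\to\R$ with compact sublevel sets. After subtracting a constant,
we may assume that $\rho$ is smaller than the first component of $u$ on
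$M_0$.

\begin{definition}
Let $K\ni x_0$ be a Runge domain or a Runge admissible set. A path $\Phi_t$
in $\Nscr$ is \emph{adapted to $K$} if:
\begin{itemize}
\item[(A1)] $\Phi_0=2\partial u$;
\item[(A2)] $\int_C\Phi_t=\imath\,\pgot_t(C)$ for all $t$ and all loops
$C\subset K$;
\item[(A3)] the \emph{final map} $v(x)=u(x_0)+\Re\int_{x_0}^x\Phi_1$, which is
well defined on $K$ by (A2), satisfies $\max\{v_1,v_2\}>\rho$ on $K$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:noncritical}
If $(K,L)$ is a noncritical pair of Runge domains, then every path adapted to
$K$ is a uniform limit on $[0,1]\times K$ of paths adapted to $L$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:main} three times, with a homology basis of $K$ as
in~(T1) and with $X_t=tX$. Each application preserves (A1) and (A2). For
large $N$ it changes the path as little as we wish on $K$, so it preserves
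(A3) on $K$ as well. Since $K$ is a deformation retract of $L$, condition
(A2) holds on $L$ and the final map is defined there. After each step we
again call the path $\Phi_t$ and its final map $v$.

Write $L\setminus\mathring K=bK\times[0,1]$, with $bK=bK\times\{0\}$. By (A3)
we can divide each circle of $bK$ into at least three closed arcs $J$, each
with a \emph{label} $j\in\{1,2\}$ such that $v_j>\rho$ on $J$. We give the
\emph{cell} $Q=J\times[0,1]$ the same label.

\smallskip
\emph{Step 1: the sides of the cells.}
Let $E$ consist of the arcs $\{p\}\times[0,1]$ over the division points $p$.
Choose $c>0$ so large that $v_j+cs^2>\rho$ on $\{p\}\times[0,1]$ whenever
$j\in\{1,2\}$ and $v_j(p)>\rho(p)$. Lemma~\ref{lem:span}(b) gives
$X\colon E\to\ggot_0$, vanishing at $s=0$, with
$\Re(X\Phi_1)=2cs\,(e_1+e_2)\,ds$. Apply Lemma~\ref{lem:main} on $K\cup E$,
with $\ggot_0$. By Remark~\ref{rem:primitive}, the new final map is close to
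$v$ on $K$ and to $v+cs^2(e_1+e_2)$ on $E$.

Now, for every cell $Q=J\times[0,1]$ with label $j$, we have $v_j>\rho$ on
its bottom and on its two lateral sides. By continuity there is a rectangle
$D_Q=J'\times[\delta,1]$, with $0<\delta<1$ and $J'$ a closed arc in the
interior of $J$, such that
\begin{equation}\label{eq:frame}
  v_j>\rho\quad\text{on }\overline{Q\setminus D_Q}.
\end{equation}

\emph{Step 2: the cells with label $1$.}
Let $K'$ be the union of $K$ and all cells with label $2$. In each cell $Q$
with label $1$, join $K$ to $D_Q$ by an arc $E_Q=\{p\}\times[0,\delta]$, where
$p$ is an interior point of $J'$. The set
\[
  S=K'\cup\bigcup_{Q\text{ with label }1}(D_Q\cup E_Q)
\]
is admissible, its arcs being the $E_Q$. It deformation retracts onto $K$, so
it is Runge. Choose $c>0$ with $v_2+c>\rho$ on $L$.
Lemma~\ref{lem:inverse}, applied to each arc $E_Q$, gives
$X\colon S\to\ggot_1$, supported in the interiors of these arcs, with
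$\int_{E_Q}X\Phi_1=ce_2$. Apply Lemma~\ref{lem:main} on $S$, with $\ggot_1$.

By (i), the component $v_1$ does not change anywhere on $L$,
so~\eqref{eq:frame} persists in the cells with label $1$. By
Remark~\ref{rem:primitive}, the new final map is close to $v+ce_2$ on their
rectangles $D_Q$. Therefore $\max\{v_1,v_2\}>\rho$ now holds on every cell
with label $1$. The new final map is also close to the old one on $K'$,
so~\eqref{eq:frame} persists in the cells with label $2$.

\smallskip
\emph{Step 3: the cells with label $2$.}
Repeat Step~2 with the indices $1$ and $2$ interchanged. This gives
$\max\{v_1,v_2\}>\rho$ on the cells with label $2$. The inequality persists
on $K$ and on the cells with label $1$, where the change is arbitrarily
small. Hence (A3) holds on $L$.
\end{proof}

\begin{proposition}\label{prop:critical}
The conclusion of Proposition~\ref{prop:noncritical} also holds if $(K,L)$ is
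critical.
\end{proposition}

\begin{proof}
Let $L$ be a regular neighbourhood of $S=K\cup E$. It suffices to approximate
the given path $\Phi_t$ by paths adapted to $S$. Indeed, such a path is
adapted to a thin regular neighbourhood $K'$ of $S$, and $(K',L)$ is
noncritical.

Let $E$ run from $p$ to $q$, take $C_0,\dots,C_l$ from~(T1), and let $C$ be
the loop that follows $E$ and returns along $C_0$. Then $C,C_1,\dots,C_l$ are
independent, with arcs $A_i$ in $K$, and they form a basis of $H_1(S,\Z)$.

Choose a smooth map $y\colon E\to\R^n$ with $y=v$ and $dy=\Re\Phi_1$ at both
endpoints. After adding $cs^2(1-s)^2(e_1+e_2)$ with $c$ large, we have
$\max\{y_1,y_2\}>\rho$ on $E$, and there are disjoint arcs $E_1,E_2$ in the
interior of $E$ with $y_j>\rho$ on $E_j$. Lemma~\ref{lem:span}(b) gives a
continuous $X\colon S\to\ggot_0$, vanishing on $K$, such that
$\Re\big((I+X)\Phi_1\big)=dy$ on $E$. The period error
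\[
  w_t=\imath\,\pgot_t(C)-\int_C(I+tX)\Phi_t
\]
satisfies $w_0=0$ by (A1). It also satisfies $\Re w_1=0$, because $v$ and $y$
together form a primitive of $\Re\big((I+X)\Phi_1\big)$ on $S$. Split it as
$w_t=w_t^1+w_t^2$, where $w^2_t=(w_t\cdot e_1)e_1\in W_2$ and $w_t^1\in W_1$.
Lemma~\ref{lem:inverse}, applied to the arc $E_j$, gives
$X^j_t=R_t(w^j_t)$, with values in $\ggot_j$ and support inside $E_j$, such
that $X_0^j=0$ and $\int_{E_j}X^j_t\Phi_t=w^j_t$. Put
\[
  X_t=tX+X^1_t+X^2_t,\qquad \Psi_t=(I+X_t)\Phi_t .
\]
Then $\Psi_t$ has the periods $\imath\,\pgot_t$ on $S$. Since $\Re w^j_1=0$,
the primitive of $\Re\Psi_1$ that equals $v$ on $K$ equals $y$ on
$E\setminus(E_1\cup E_2)$. On $E_j$ its $j$-th component is still $y_j$,
because $X^j_1$ has values in $\ggot_j$. So this primitive satisfies the
inequality in (A3) on all of $S$. Lemma~\ref{lem:main}, with $\ggot_0$, and
Remark~\ref{rem:primitive} now give the required paths.
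\end{proof}

\begin{lemma}\label{lem:injective}
Let $n\ge5$. Every path adapted to a Runge domain $L$ is a uniform limit on
$[0,1]\times L$ of paths adapted to $L$ whose final maps are injective on $L$.
\end{lemma}

\begin{proof}
The final map $v$ is an immersion. Hence the diagonal of $L\times L$ has an
open neighbourhood $U$ such that every map sufficiently $C^1$-close to $v$
separates $p$ and $q$ whenever $(p,q)\in U$ and $p\ne q$. It remains to treat
the compact set $Z=(L\times L)\setminus U$.

Consider the maps $G\in\Oscr(M,\ggot_0)$ for which $G\Phi_1$ is exact on $L$.
For $(p,q)\in Z$, Lemma~\ref{lem:inverse} applied to the paths
$C_0,\dots,C_l$ of~(T1) shows that
\begin{equation}\label{eq:onto}
  G\longmapsto\Re\int_p^qG\Phi_1
\end{equation}
maps the space of these $G$ onto $\R^n$. By compactness, there is a
finite-dimensional subspace $V$ of such $G$ on which~\eqref{eq:onto} is onto
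for all $(p,q)\in Z$.

Now fix a homology basis of $L$ as in~(T1), with period map $\Pscr$. Take
$R_t$, with values in $\Oscr(M,\ggot_0)$, from Lemma~\ref{lem:inverse} for
$\Psi_t=\Phi_t$. For $G\in V$ near $0$, the implicit function theorem gives a
unique small $\zeta(t,G)$ such that
\[
  \Phi^G_t=e^{R_t(\zeta(t,G))}e^{tG}\Phi_t
  \qquad\text{satisfies}\qquad \Pscr(\Phi^G_t)=\Pscr(\Phi_t).
\]
The function $\zeta$ is continuous, holomorphic in $G$, and zero when $t=0$
or $G=0$. Thus $\Phi^G_t$ is adapted to $L$ for small $G$, and it tends to
$\Phi_t$ as $G\to0$. Let $v^G$ be its final map, which is defined on a fixed
neighbourhood of $L$, and put $\Delta(G,p,q)=v^G(q)-v^G(p)$.

Since $\Pscr(G\Phi_1)=0$, we have $\zeta(1,G)=O(|G|^2)$. So the derivative of
$\Delta$ in $G$ at $G=0$ is~\eqref{eq:onto}, and $\Delta$ is a submersion on
an open neighbourhood of $\{0\}\times Z$ in $V\times M\times M$. Its zero set
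there is empty or a manifold of dimension $\dim_\R V+4-n<\dim_\R V$, so the
projection of this set to $V$ has measure zero. For every small $G$ outside
this projection, $v^G$ is injective on $L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The constant path $\Phi^0_t=2\partial u$ is adapted to the disc $M_0$. We
construct paths $\Phi^i_t$ adapted to $M_i$, whose final maps are injective
on $M_i$ if $n\ge5$ and $i\ge1$, together with numbers $\varepsilon_i>0$.

Given $\Phi^i_t$, choose $\varepsilon_i<\varepsilon_{i-1}/2$ (where
$\varepsilon_{-1}=1$) so small that the following holds. If a family of
holomorphic forms satisfies (A2) on $M_i$ and is within $2\varepsilon_i$ of
$\Phi^i_t$ on $[0,1]\times M_i$, then
\begin{itemize}
\item its members are nonflat and have no zeros on $M_i$;
\item its final map satisfies (A3) on $M_i$;
\item its final map is injective on $M_i$, if $n\ge5$ and $i\ge1$.
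\end{itemize}
These conditions are open, the last one because embeddings of $M_i$ are open
in the $C^1$ topology. Proposition~\ref{prop:noncritical}
or~\ref{prop:critical}, followed by Lemma~\ref{lem:injective} if $n\ge5$,
then gives the next path $\Phi^{i+1}_t$, within $\varepsilon_i$ of $\Phi_t^i$
on $[0,1]\times M_i$.

The paths converge, uniformly on compact subsets of $[0,1]\times M$, to a
continuous family $\Phi_t$ of holomorphic forms. It
satisfies~\eqref{eq:null}, (A1) and (A2) on $M$, and it is within
$2\varepsilon_i$ of $\Phi^i_t$ on $M_i$ for every $i$. Hence
$\Phi_t\in\Nscr$, and
\[
  u_t(x)=u(x_0)+\Re\int_{x_0}^x\Phi_t,\qquad x\in M,
\]
is a continuous path of nonflat conformal minimal immersions with $u_0=u$ and
$\Flux(u_t)=\pgot_t$. In particular $\Flux(u_1)=\pgot$. By (A3) we have
$|u_1|>\rho$ on $M$, so $u_1$ is proper. If $n\ge5$, then $u_1$ is injective
on every $M_i$, and hence on $M$. \qed

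\begin{remark}
The proof also shows that the flux can be made to vary linearly in $t$, and
that the first two components of $u_1$ form a proper map to $\R^2$. It relies
on the orthogonal symmetry of~\eqref{eq:null}, so it does not cover the
extension to immersions directed by general Oka cones
in~\cite[Section~7]{V}.
\end{remark}

\end{document}
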